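\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title{Interleaved products mix one element at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the finite group $G$ has no non-trivial irreducible complex
representation of dimension below $d$, and that $X$ and $Y$ are independent
distributions over $G^{t}$. Derksen and Viola proved that every $g\in G$
satisfies
\[
\bigl|\P[X_{1}Y_{1}\cdots X_{t}Y_{t}=g]-1/|G|\bigr|
\le\frac{|G|^{2t-1}}{d^{t-1}}
\sqrt{\E_{h\in G^{t}}X(h)^{2}}\sqrt{\E_{h\in G^{t}}Y(h)^{2}}.
\]
We obtain the same bound by a simple induction on $t$, without the Fourier
transform.
\end{abstract}

A group as in the abstract, with $d$ large, is called \emph{quasirandom}
\cite{Gow08}. In such a group, the product of three independent elements of
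high entropy takes every value with about the same probability
\cite{Gow08,BNP08}. With an application to leakage-resilient circuits in
mind, Miles and Viola \cite{MV13} asked whether mixing can also occur for the
\emph{interleaved product} $X_{1}Y_{1}\cdots X_{t}Y_{t}$. Here the two tuples
are independent, but the coordinates within a tuple may be correlated.

Gowers and Viola \cite{GV19} proved that it does for $SL(2,q)$ and, with
weaker bounds, for non-abelian simple groups. Shalev \cite{Sha16} strengthened
the latter bounds. Derksen and Viola \cite{DV23} then proved the inequality in
the abstract, which covers all quasirandom groups. Their proof is already
short, and is the simplest we know of. It applies Fourier inversion on $G$,
expands a trace over $2t$ matrix indices, and regroups the terms into
matrix-valued Fourier coefficients on $G^{t}$. These are bounded using
Cauchy--Schwarz twice, the irreducibility of $\rho^{\otimes t}$ as a
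representation of $G^{t}$, and Parseval's identity on $G^{t}$.

The proof in this note has no Fourier coefficients, no matrix indices, and no
representations of $G^{t}$. The idea is that once $Y_{1}$ is fixed,
$X_{1}Y_{1}X_{2}$ can be treated as a single coordinate, which leaves an
interleaved product of $(t-1)$-tuples. So we only have to see what one such
merge does to the $\ell_{2}$ norm. This comes down to an inner product of two
characters of $G$.

Two ingredients are borrowed. Removing $Y$ by Cauchy--Schwarz and reading the
equation $acb=a'cb'$ as a conjugacy relation is from Section~2 of \cite{GV19},
which treats $t=2$. There it leads to a box norm, and then to a collision
probability that \cite{Sha16} estimates with characters. We compute
eigenvalues instead, by the classical method for random walks driven by
conjugacy classes; see Diaconis and Shahshahani \cite{DS81}. The paper
\cite{GV19} also passes from $t=2$ to larger $t$, but by a much longer route
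that weakens the bound. Merging loses nothing.

For example, take $X$ and $Y$ uniform on sets of densities $\alpha$ and
$\beta$. Exactly as in \cite{DV23}, each $g$ then has probability $1/|G|$ up
to a relative error of $d^{1-t}/\sqrt{\alpha\beta}$. Consequences for
communication complexity and cryptography can be found in \cite{GV19}, and
stronger multiparty bounds in \cite{DLV24}.

\paragraph{Proof of the inequality in the abstract.}
We use two textbook facts \cite[Sections 2.2 and 2.3]{Ser77}. \emph{Schur's
lemma:} a linear map that commutes with an irreducible complex representation
is a scalar. \emph{Orthogonality:} for irreducible characters $\chi$ and
$\psi$, the average $\E_{h\in G}\,\chi(h)\psi(h^{-1})$ is $1$ if $\chi=\psi$
and $0$ otherwise.

Write $n=|G|$, $x\bullet y=x_{1}y_{1}\cdots x_{t}y_{t}$, and
$\|f\|^{2}=\langle f,f\rangle=\sum_{x}|f(x)|^{2}$. The desired bound is then
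$(n/d)^{t-1}\|X\|\|Y\|$. Call $f\colon G^{t}\to\mathbb{R}$ \emph{balanced} if
it sums to zero over the first coordinate, however the others are fixed. We
claim that every balanced $f$ satisfies
\begin{equation}\label{eq:claim}
\sum_{y\in G^{t}}\Bigl(\sum_{x:\,x\bullet y=g}f(x)\Bigr)^{2}
\le(n/d)^{2t-2}\|f\|^{2}.
\end{equation}

To see that this suffices, let $\tilde X$ be the distribution $X$ with its
first coordinate replaced by a fresh uniform element. As a function,
$\tilde X$ is the mean of $X$ over that coordinate, so $f=X-\tilde X$ is
balanced and $\|f\|\le\|X\|$. Since $\tilde X\bullet y$ is uniform for every
$y$,
\[
\P[X\bullet Y=g]-1/n=\sum_{y}Y(y)\sum_{x:\,x\bullet y=g}f(x).
\]
Cauchy--Schwarz and \eqref{eq:claim} now give the theorem.

We prove \eqref{eq:claim} by induction. For $t=1$ the inner sum is
$f(gy^{-1})$, and equality holds. For $t\ge2$ and $c\in G$, merge the first
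two coordinates of $f$ around $c$:
\[
f_{c}(z,x_{3},\ldots,x_{t})=\sum_{a,b:\,acb=z}f(a,b,x_{3},\ldots,x_{t}).
\]
This function on $G^{t-1}$ is balanced, because summing over $z$ sums $f$ over
all $a$ and $b$. The terms with $y_{1}=c$ on the left of \eqref{eq:claim} form
exactly the left-hand side of \eqref{eq:claim} for $f_{c}$. By induction they
contribute at most $(n/d)^{2t-4}\|f_{c}\|^{2}$. So all that is left is to show
\begin{equation}\label{eq:merge}
\sum_{c\in G}\|f_{c}\|^{2}\le(n/d)^{2}\|f\|^{2}.
\end{equation}

Both sides of \eqref{eq:merge} are sums over $x_{3},\ldots,x_{t}$, so we may
fix these and assume $t=2$. The solutions $(a',b')$ of $a'cb'=acb$ are the
pairs $(ah,bk^{-1})$ with $h\in G$ and $k=(cb)^{-1}h(cb)$. For uniform $c$,
this $k$ is a uniform conjugate of $h$. Therefore
\[
\sum_{c}\|f_{c}\|^{2}=\sum_{a,b,c}f(a,b)f_{c}(acb)=n^{2}\langle Sf,f\rangle,
\qquad\text{where}\quad Sf(a,b)=\E_{C}\,\E_{h,k\in C}\,f(ah,bk^{-1}).
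\]
Here $C$ is the conjugacy class of a uniform element of $G$, and $h$ and $k$
are independent and uniform in $C$.

To diagonalize $S$, let $G$ act on $\mathbb{C}^{G}$ by right translation. The
action is unitary, so the space splits into orthogonal irreducible subspaces;
pick an orthonormal basis of each. Averaging over a class $C$ commutes with
the action. By Schur's lemma, on a subspace with character $\chi$ it is a
scalar, and taking the trace shows that the scalar is $\chi(C)/\chi(1)$. Hence,
if $u$ and $v$ are basis functions from subspaces with characters $\chi$ and
$\psi$, then $u(a)v(b)$ is an eigenfunction of $S$ with eigenvalue
\[
\frac{\E_{h\in G}\,\chi(h)\psi(h^{-1})}{\chi(1)\psi(1)}.
\]
These products form an orthonormal basis of the functions on $G^{2}$. By
orthogonality the eigenvalue is $0$ or $1/\chi(1)^{2}$, and it is at most
$1/d^{2}$ unless $\chi$ and $\psi$ are both trivial. In that case $u(a)v(b)$
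is constant, and so is orthogonal to $f$. Thus
$\langle Sf,f\rangle\le\|f\|^{2}/d^{2}$, which proves \eqref{eq:merge}.
\hfill$\square$

\end{document}
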